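\documentclass{amsart}
\usepackage{enumerate,mathrsfs,amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Subspaces of $L^2(G)$ invariant under translation by an arbitrary closed subgroup}
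\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any closed subgroup of a second countable locally compact group $G$. We classify the subspaces of $L^2(G)$ invariant under left translation by $H$ in terms of range functions, and we give a fiberwise test for continuous frames of translates. We then determine which invariant subspaces have a frame of translates of finitely many functions. If $H$ has a compact identity neighborhood invariant under conjugation, they are the finitely generated subspaces of finite von Neumann dimension. If it does not, every nonzero invariant subspace has a Parseval frame and a Riesz basis of translates of a single function, and $L^2(G)$ has an \emph{orthonormal basis} of translates of a single function. This solves a problem of F\"uhr and Oussa. When such an $H$ is a Lie group, every nonzero invariant subspace has an orthonormal basis of this kind. As an application, every infinite-dimensional irreducible representation of an exponential solvable Lie group, or of a connected semisimple Lie group with finite center, has an orthonormal basis inside one orbit.
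\end{abstract}

\maketitle

\section{Introduction}

This paper studies translation invariance when nothing is asked of the translating subgroup except that it be closed. Let $G$ be a second countable locally compact group with a closed subgroup $H$, and write
\[ (L_y f)(x) = f(y^{-1}x) \]
for left translation. Following Iverson \cite{I1}, we call a closed subspace $V\subset L^2(G)$ \emph{$H$-TI} if $L_\xi V\subset V$ for all $\xi\in H$. For abelian $H$, the main theorems of \cite{I1} classify these spaces by range functions and decide, one fiber at a time, when the $H$-translates of a family form a continuous frame. Barbieri, Hern\'andez, and Paternostro \cite{BHP1} independently treated abelian $G$. The theory has since been carried to compact groups \cite{I2} and to discrete groups \cite{BHP2}. For $H=G$ with type I regular representation, it is part of the Plancherel theory developed by F\"uhr \cite{F2}. Operator-valued descriptions of singly generated systems over general groups appear in G\'omez-Cubillo \cite{GC} and in \v{S}iki\'c and Slami\'c \cite{SS}.

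We extend the classification and the frame test of \cite{I1} to every closed subgroup, whether or not it is abelian, unimodular, or of type I (Theorems \ref{thm:class} and \ref{thm:frame}). That extension is soft, once the right fiberwise quantity has been identified. Most of our effort goes into the question it leaves open: which $H$-TI spaces actually possess a frame or a basis of translates, and how many generators are needed? The answer depends on whether $H$ is an \emph{IN group}, that is, whether some compact identity neighborhood is invariant under conjugation. Abelian, compact, and discrete groups are IN. The Heisenberg group, the $ax+b$ group, and $SL_2(\mathbb R)$ are not. Theorem \ref{thm:main} says that for IN groups, a space has a frame of translates of $n$ functions exactly when it has $n$ generators and finite von Neumann dimension. For all other groups there is no obstruction. Every nonzero $H$-TI space then has a Parseval frame and a Riesz basis of translates of one function, and $L^2(G)$ has an orthonormal basis of translates of one function. If such an $H$ is a Lie group or is almost connected, the last conclusion holds for every nonzero $H$-TI space.

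The case $H=G$ has a history of its own. F\"uhr and Oussa \cite{FO} asked for a characterization of the groups $G$ for which $L^2(G)$ has a frame of translates of one function. They excluded nondiscrete IN groups, and they found frames for several classes, including the nonunimodular type I groups. Recently, Oussa \cite{O2} constructed orbit frames with bounds $(1\pm\varepsilon)^2$ for representations that decay along a sequence which expands a one-parameter subgroup, or a similar family. His theorem covers the infinite-dimensional irreducible representations of exponential solvable groups and of connected semisimple groups with finite center, but the construction yields neither exact Parseval frames nor bases. Orthonormal bases in an orbit were found for many irreducible representations of nilpotent groups by Gr\"ochenig and Rottensteiner \cite{GR} and by Oussa \cite{O1}. Corollary \ref{cor:FT} answers the question of \cite{FO} completely, and shows that an orthonormal basis exists whenever a frame does. Theorem \ref{thm:irred} replaces the frames of \cite{O2} by orthonormal bases for both classes of Lie groups.

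Our basic move is to hide a small multiple of a vector far out in the generator, and to recover it with a large cluster of translates. This is the ``storage and retrieval'' device of \cite{O2}, and it has an antecedent in the work of Freeman, Odell, Schlumprecht, and Zs\'ak \cite{FOSZ} on translates in $L^p(\mathbb R^d)$. We add three things. The required expansion is available in every group that is not IN. The hidden vectors are chosen adaptively, which produces bases whose Gram matrices are close to the identity in Hilbert--Schmidt norm. Finally, an error that is small in that norm can be removed exactly, by a moment inequality combined with a numerical range argument of M\"uller and Tomilov \cite{MT}. One case remains open. For a group that is neither IN nor a Lie group modulo a compact normal subgroup, we do not know if \emph{every} nonzero $H$-TI space has an orthonormal basis of translates; see Remark \ref{rem:open}.

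The paper is arranged as follows. Section \ref{sec:orbit} constructs Parseval frames and Riesz bases in the orbits of a representation whose coefficients vanish at infinity, and Section \ref{sec:onb} constructs orthonormal bases. Section \ref{sec:Zak} introduces the Zak transform of an arbitrary closed subgroup. Section \ref{sec:HTI} contains the main results on $H$-TI spaces, and Section \ref{sec:irred} treats irreducible representations.

\section{Frames and Riesz bases in a single orbit}\label{sec:orbit}

Throughout the paper, $H$ is a second countable locally compact group with identity $1$. Its left Haar measure $|\cdot|$ and modular function satisfy $|Ey|=\Delta(y)|E|$. Hilbert spaces are separable, and representations are unitary and strongly continuous. A representation $\pi$ on $\H$ is \emph{$C_0$} if $\pi(g)\to0$ weakly as $g$ leaves compact sets. Every subrepresentation of a multiple of the regular representation is $C_0$.

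For a countable set $\Gamma\subset H$ and $\varphi\in\H$, we write $\pi(\Gamma)\varphi$ for the family $(\pi(\gamma)\varphi)_{\gamma\in\Gamma}$. Its synthesis operator is $T_{\Gamma,\varphi}\colon l^2(\Gamma)\to\H$, $\delta_\gamma\mapsto\pi(\gamma)\varphi$. The \emph{defect} of an operator $T$ is
\[ \dft T=\|T^*T-I\|_{\HS}. \]
A family is orthonormal if and only if its synthesis operator has defect zero.

\begin{theorem}\label{thm:orbit}
Suppose that $H$ is not IN, and let $\pi$ be a $C_0$ representation of $H$ on $\H\neq\{0\}$.
\begin{enumerate}[(i)]
\item There are $\varphi\in\H$ and a countable set $\Gamma\subset H$ such that $\pi(\Gamma)\varphi$ is a Parseval frame for $\H$.
\item For $0<\eta\le 1/2$, there are a unit vector $\varphi$ and a countable set $\Gamma\subset H$ such that $\pi(\Gamma)\varphi$ is complete and $\dft T_{\Gamma,\varphi}\le\eta$. In particular, $\pi(\Gamma)\varphi$ is a Riesz basis with bounds $1-\eta,1+\eta$.
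\end{enumerate}
\end{theorem}

We keep these hypotheses for the rest of the section. The assumption on $H$ enters only through the next lemma.

\begin{lemma}\label{lem:escape}
There is a sequence $(x_n)$ in $H$ such that the set $\Omega=\{g\in H: x_n^{-1}gx_n\to\infty\}$ is conull.
\end{lemma}

\begin{proof}
We claim that $\inf_x|K\cap xKx^{-1}|=0$ for every compact $K\subset H$. This is clear when $H$ is not unimodular, since $|xKx^{-1}|=\Delta(x)^{-1}|K|$. Let $H$ be unimodular, so that conjugation acts unitarily on $L^2(H)$, and suppose that the infimum is $c>0$. Let $v$ be the element of least norm in the closed convex hull of the functions $\one_{xKx^{-1}}$. It is invariant under conjugation, and it is nonzero because $\langle v,\one_K\rangle\ge c$. The function $g\mapsto\langle L_gv,v\rangle$ is then conjugation invariant and belongs to $C_0(H)$. The set where its modulus is at least $\|v\|^2/2$ is a compact invariant identity neighborhood, contrary to hypothesis.

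Take increasing compact sets $K_n$ whose interiors cover $H$, and choose $x_n$ with $|K_n\cap x_nK_nx_n^{-1}|<2^{-n}$. Almost every $g$ lies in only finitely many of these intersections. For such $g$ we have $x_n^{-1}gx_n\notin K_n$ for all large $n$.
\end{proof}

Since $1\notin\Omega$, the group $H$ is not discrete. Since $\Omega\ne\emptyset$, we have $x_n\to\infty$. Any subsequence of $(x_n)$ also satisfies the lemma. Fix such a sequence and an open identity neighborhood $U_0$, and put
\[ O=\bigcup_n U_0x_n. \]
All of our translations will be drawn from the open set $O$.

\begin{lemma}\label{lem:block}
Let $\Gamma\subset O$ be finite, let $\varphi,z\in\H$ with $r=\|\varphi\|>0$, let $M\subset\H$ be a finite-dimensional subspace, and let $\varepsilon>0$. There are a nonempty finite set $\Lambda\subset O\setminus\Gamma$, an orthonormal family $(w_b)_{b\in\Lambda}$ in $M^\perp$, and a vector $\varphi'$ of norm $r$ such that
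\[ \|\varphi'-\varphi\|<\varepsilon\qquad\text{and}\qquad \|T_{\Gamma\cup\Lambda,\varphi'}-\tilde T\|_{\HS}<\varepsilon, \]
where $\tilde T\delta_\gamma=\pi(\gamma)\varphi$ for $\gamma\in\Gamma$, and $\tilde T\delta_b=rw_b+(\#\Lambda)^{-1/2}z$ for $b\in\Lambda$.
\end{lemma}

\begin{proof}
Fix $N\ge1$. Choose $u_1,\dots,u_N\in U_0$ with $\|\pi(u_i)z-z\|<1/N$ and with $u_i^{-1}u_j\in\Omega$ for $i\ne j$. Almost every tuple in a small enough identity neighborhood will do. The unit vectors $v_{i,n}=r^{-1}\pi(u_ix_n)\varphi$ tend weakly to zero as $n\to\infty$, and for $i\neq j$,
\[ \langle v_{j,n},v_{i,n}\rangle=r^{-2}\langle\pi(x_n^{-1}u_i^{-1}u_jx_n)\varphi,\varphi\rangle\to0. \]
For large $n$, projecting onto $M^\perp$ and applying Gram--Schmidt gives orthonormal vectors $w_{1,n},\dots,w_{N,n}\in M^\perp$ with $\|w_{i,n}-v_{i,n}\|\to0$. Put
\[ \varphi_n=\varphi+N^{-1/2}\pi(x_n^{-1})z,\qquad \varphi_n'=r\varphi_n/\|\varphi_n\|. \]
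Since $\|\varphi_n\|^2\to r^2+\|z\|^2/N$, we have $\limsup_n\|\varphi_n'-\varphi_n\|\le\|z\|^2/(2rN)$. Also $\pi(u_ix_n)\varphi_n=rv_{i,n}+N^{-1/2}\pi(u_i)z$. Therefore
\[ \limsup_n\|\varphi'_n-\varphi\|\le CN^{-1/2},\qquad \limsup_n\|\pi(u_ix_n)\varphi'_n-rw_{i,n}-N^{-1/2}z\|\le CN^{-1}, \]
where $C$ depends only on $r$ and $\|z\|$. With $\Lambda=\{u_1x_n,\dots,u_Nx_n\}$, the square of the Hilbert--Schmidt norm in the statement has upper limit at most $C^2(\#\Gamma+1)/N$. Choose $N$ large, and then $n$ large.
\end{proof}

We will use the following description of $\tilde T$ on $l^2(\Lambda)$. Let $W=\spn\{w_b\}$ and $w=(\#\Lambda)^{-1/2}\sum_bw_b$. Then $\tilde T$ sends the unit vector $(\#\Lambda)^{-1/2}\sum_b\delta_b$ to $rw+z$. On the orthogonal complement of that vector in $l^2(\Lambda)$, it is $r$ times a unitary onto $W\ominus\C w$.

\begin{lemma}\label{lem:step}
Let $\Gamma\subset O$ be finite, and let $\varphi$ be a unit vector with $\dft T_{\Gamma,\varphi}<\eta\le1/2$. For any $f\in\H$ and $\varepsilon>0$, there are a finite set $\Gamma'$ with $\Gamma\subset\Gamma'\subset O$ and a unit vector $\varphi'$ such that
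\[ \|\varphi'-\varphi\|<\varepsilon,\qquad \dft T_{\Gamma',\varphi'}<\eta,\qquad \dist(f,\ran T_{\Gamma',\varphi'})<\varepsilon. \]
\end{lemma}

\begin{proof}
Write $T=T_{\Gamma,\varphi}$ and fix $0<c\le1$. Let $f^\perp$ be the component of $f$ orthogonal to $\ran T$. We may assume that $f^\perp\ne0$. Apply Lemma \ref{lem:block} with $z=cf^\perp/\|f^\perp\|$ and $M=\ran T+\C f$. Then
\[ \tilde T^*\tilde T=T^*T\oplus(I+c^2P), \]
where $P$ is the projection onto the constants in $l^2(\Lambda)$. Thus $(\dft\tilde T)^2=(\dft T)^2+c^4$. The range of $\tilde T$ contains $\ran T$ and $w+z$, so
\[ \dist(f,\ran\tilde T)\le(1+c^2)^{-1/2}\|f^\perp\|. \]
Moreover, $\frac12I\le\tilde T^*\tilde T\le2I$, whatever the size of $\Lambda$. A Hilbert--Schmidt perturbation of $\tilde T$ of size $\varepsilon'\le 1$ therefore increases the defect by at most $4\varepsilon'$, and the distance from $f$ to the range by at most $2\varepsilon'\|f\|$. Taking the tolerance in Lemma \ref{lem:block} small, we obtain a new system for which the squared defect has grown by at most $2c^4$, and the distance from $f$ has been multiplied by at most $(1+c^2/2)^{-1/2}$. The change in $\varphi$ is as small as we please.

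Repeat this step $m$ times with $c^2=m^{-2/3}$, stopping early if $f$ enters the range. As $m\to\infty$, both $2mc^4$ and $(1+c^2/2)^{-m/2}$ tend to zero. For large $m$, the defect stays below $\eta$ at every step, and the final distance is less than $\varepsilon$.
\end{proof}

Let $(f_k)_{k\ge 1}$ list a countable dense subset of $\H\setminus\{0\}$, with each member repeated infinitely often.

\begin{lemma}\label{lem:limit}
Let $\Gamma_1\subset\Gamma_2\subset\cdots$ be finite subsets of $H$, and let $\varphi_k\in\H$ satisfy
\begin{equation}\label{eq:fast}
\|\varphi_{k+1}-\varphi_k\|\le2^{-k}(1+\#\Gamma_k)^{-1/2}.
\end{equation}
Put $\Gamma=\bigcup_k\Gamma_k$, $\varphi=\lim_k\varphi_k$, and $T_k=T_{\Gamma_k,\varphi_k}$.
\begin{enumerate}[(i)]
\item If $\|T_k\|\le1$ and $\|f_k\|^2-\|T_k^*f_k\|^2\le1/k$ for all $k$, then $\pi(\Gamma)\varphi$ is a Parseval frame.
\item Let $0\le\eta\le1/2$. If $\dft T_k\le\eta$ and $\dist(f_k,\ran T_k)\le1/k$ for all $k$, then $\pi(\Gamma)\varphi$ is complete and $\dft T_{\Gamma,\varphi}\le\eta$.
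\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $j$, the operator $T_{\Gamma_j,\varphi}$ is the limit of the restrictions of $T_k$ to $l^2(\Gamma_j)$. Hence $\|T_{\Gamma,\varphi}\|\le1$ in case (i), and $\dft T_{\Gamma,\varphi}\le\eta$ in case (ii). By \eqref{eq:fast}, $\|T_{\Gamma_k,\varphi}-T_k\|\le2^{1-k}$. Fix $f$ in the dense set, and let $k\to\infty$ through the indices with $f_k=f$. In case (i), we get $\|T_{\Gamma,\varphi}^*f\|\ge\|f\|$. In case (ii), the best approximation to $f$ from $\ran T_k$ has a coefficient sequence of norm at most $\sqrt2\|f\|$, so $f$ lies in the closure of $\ran T_{\Gamma,\varphi}$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:orbit}.}
Part (ii) follows from Lemmas \ref{lem:step} and \ref{lem:limit}(ii), starting with $\Gamma=\emptyset$ and any unit vector.

For (i), suppose that $\Gamma\subset O$ is finite, that $\|\varphi\|=1/2$, and that $T=T_{\Gamma,\varphi}$ has norm less than $1$. This holds initially with $\Gamma=\emptyset$. The quadratic form $d(g)=\|g\|^2-\|T^*g\|^2$ is then positive definite. Given $f\ne0$, apply Lemma \ref{lem:block} with
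\[ z=(2d(f))^{-1/2}(I-TT^*)f,\qquad M=\ran T+\C f. \]
Note that $z\in M$. By the Cauchy--Schwarz inequality for $d$, we have $|\langle g,z\rangle|^2\le d(g)/2$ for all $g$, with equality at $g=f$. Write $g=g_0+aw+g_1+g_2$, with $g_0\in M$, $g_1\in W\ominus\C w$, and $g_2\perp M+W$. Then
\begin{align*}
\|\tilde T^*g\|^2&=\|T^*g_0\|^2+\tfrac14\|g_1\|^2+|\tfrac12a+\langle g_0,z\rangle|^2\\
&\le\|T^*g_0\|^2+\tfrac14\|g_1\|^2+\tfrac34\bigl(|a|^2+d(g_0)\bigr).
\end{align*}
It follows that $\|g\|^2-\|\tilde T^*g\|^2\ge\frac14(1-\|T\|^2)\|g\|^2$, a margin that does not depend on $\Lambda$. The first line also gives $\|f\|^2-\|\tilde T^*f\|^2=d(f)/2$. With a small tolerance in Lemma \ref{lem:block}, the new synthesis operator again has norm less than $1$, and $d(f)$ has been multiplied by at most $2/3$. By repetition, we can make $d(f)$ arbitrarily small while changing $\varphi$ arbitrarily little. Do this for $f_1,f_2,\dots$ in turn, and apply Lemma \ref{lem:limit}(i). \hfill\qed

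\section{Orthonormal bases in a single orbit}\label{sec:onb}

We now remove the defect altogether. We say that $H$ is \emph{compact-by-Lie} if $H/C$ is a Lie group for some compact normal subgroup $C$. This class contains the Lie groups, with any countable number of components. By the Gleason--Yamabe theorem \cite{MZ}, it also contains the almost connected groups.

\begin{theorem}\label{thm:onb}
Suppose that $H$ is not IN, and let $\pi$ be a $C_0$ representation of $H$ on $\H\ne\{0\}$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\pi$ contains a copy of the left regular representation.
\item $H$ is compact-by-Lie.
\end{enumerate}
Then there are $\varphi\in\H$ and a countable set $\Gamma\subset H$ such that $\pi(\Gamma)\varphi$ is an orthonormal basis for $\H$.
\end{theorem}

The correction will be built from vectors whose translates are asymptotically orthogonal. Hypotheses (a) and (b) are used only to supply them.

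\begin{lemma}\label{lem:state}
The sequence $(x_n)$ and the neighborhood $U_0$ can be chosen so that the following holds. There is a weakly null sequence of unit vectors $\psi_n\in\H$ for which
\[ \mathcal N=\{g\in H:\langle\pi(g)\psi_n,\psi_n\rangle\not\to0\} \]
is a null set, and $s^2\notin\mathcal N\setminus\{1\}$ for a.e.\ $s\in O^{-1}O$.
\end{lemma}

\begin{proof}
In case (a), work in a copy of $L^2(H)$, and let $\psi_n$ be the normalized indicator functions of compact neighborhoods shrinking to $1$. They are weakly null because $H$ is not discrete, and $\mathcal N=\{1\}$.

In case (b), let $Q=H/C$, and write $\bar g$ for the image of $g$ in $Q$. Put $A_n=\Ad\bar x_n$. We first pass to a subsequence for which
\begin{equation}\label{eq:det}
\det(A_m+A_n)\ne0\qquad\text{for all }m,n.
\end{equation}
If there were none, Ramsey's theorem would give a subsequence with $\det(A_m+A_n)=0$ whenever $m\ne n$. Since $\det(2A_m)\ne0$, the polynomials $X\mapsto\det(A_m+X)$ would be linearly independent. This is impossible, since their degrees are bounded.

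Let $U_0$ be the preimage of the identity component of $Q$. The image of $O^{-1}O$ is the union of the components of $Q$ that contain the points $\bar x_m^{-1}\bar x_n$. By \eqref{eq:det}, the real-analytic function $\bar s\mapsto\det(I+\Ad\bar s)$ does not vanish identically on any of these components, so it is nonzero a.e.\ on them. Wherever it is nonzero, squaring is a local diffeomorphism. On these components, then, the preimage of a null set under squaring is null. As $C$ is compact and normal, $\Omega$ is the preimage of a conull subset of $Q$. We conclude that $s^2\in\Omega$ for a.e.\ $s\in O^{-1}O$. Now take $\psi_n=\pi(x_n)\psi$ for any unit vector $\psi$. This sequence is weakly null, and $\mathcal N$ is disjoint from $\Omega$.
\end{proof}

\begin{defn}
A tuple $(\gamma_1,\dots,\gamma_m)\in O^m$ is \emph{generic} if both of the following hold:
\begin{enumerate}[(G1)]
\item A word in $\gamma_1^{\pm1},\dots,\gamma_m^{\pm1}$ in which some index occurs exactly once never has its value in $\mathcal N$.
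\item $(\gamma_i^{-1}\gamma_j)^2\notin\mathcal N\setminus\{1\}$ for all $i\ne j$.
\end{enumerate}
\end{defn}

Translations and inversion preserve null sets, so almost every tuple is generic by Lemma \ref{lem:state} and Fubini's theorem. Since $1\in\mathcal N$, the entries of a generic tuple are distinct. We will identify the tuple with the set of its entries.

\begin{lemma}\label{lem:exact}
Let $\Gamma=\{\gamma_1,\dots,\gamma_m\}$ be generic, and let $\varphi$ be a unit vector with $\dft T_{\Gamma,\varphi}\le\eta$, where $0<\eta<1/50$. Put $\theta=50\eta$. For every finite-dimensional subspace $M\subset\H$, there is a unit vector $\psi\in M^\perp$ such that
\[ \pi(\Gamma)\bigl(\sqrt{1-\theta}\,\varphi+\sqrt\theta\,\psi\bigr) \]
is orthonormal.
\end{lemma}

The point is that $\theta$ does not depend on $m$.

\begin{proof}
Let $S=\Gamma^{-1}\Gamma$, and let $\mathcal W$ be the real vector space of functions $a\colon S\to\C$ with $a(s^{-1})=\overline{a(s)}$. Each $\zeta\in\H$ defines $\omega_\zeta\in\mathcal W$ by $\omega_\zeta(s)=\langle\pi(s)\zeta,\zeta\rangle$. If $\zeta'\perp\pi(S)\zeta$, then $\omega_{\zeta+\zeta'}=\omega_\zeta+\omega_{\zeta'}$. We may enlarge $M$ to contain $\pi(S)\varphi$. It then suffices to find $\psi\in M^\perp$ with
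\[ \omega_\psi=D:=\theta^{-1}\bigl(\delta_1-(1-\theta)\omega_\varphi\bigr). \]
Such a $\psi$ is a unit vector because $D(1)=1$. Let $\mathcal C\subset\mathcal W$ be the convex cone generated by all limits $\lim_n\omega_{\zeta_n}$ along weakly null sequences $(\zeta_n)$.

\emph{Step 1: it suffices to show that $D$ is interior to $\mathcal C$.} This is the observation on essential numerical ranges made in \cite[Section 4]{MT}; we include a proof. If $D$ is interior, it lies inside a full-dimensional simplex whose vertices are nonnegative combinations of finitely many limits $a_1,\dots,a_k$. Hence $D$ lies in the cone generated by any $a_1',\dots,a_k'$ sufficiently close to $a_1,\dots,a_k$. Projecting a weakly null sequence off a finite-dimensional subspace changes it by a sequence that tends to zero in norm. We can therefore choose $\zeta^{(1)},\dots,\zeta^{(k)}\in M^\perp$ successively, with $\omega_{\zeta^{(j)}}$ close to $a_j$ and with $\zeta^{(j)}\perp\pi(S)\zeta^{(i)}$ for $i<j$. Write $D=\sum_jc_j\omega_{\zeta^{(j)}}$ with $c_j\ge0$, and take $\psi=\sum_j\sqrt{c_j}\,\zeta^{(j)}$.

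\emph{Step 2: a moment estimate.} Given $t\in\mathcal W$, define a self-adjoint operator $Y$ and a number $\sigma\ge0$ by
\[ Y=\sum_{s\in S\setminus\{1\}}t(s)\pi(s),\qquad \sigma^2=\sum_{s\in S\setminus\{1\}}|t(s)|^2. \]
After passing to a subsequence, $\tau(X)=\lim_n\langle X\psi_n,\psi_n\rangle$ exists for every $X$ in the algebra generated by $\pi(S)$. We claim that
\begin{equation}\label{eq:moments}
\tau(Y)=0,\qquad\tau(Y^2)=\sigma^2,\qquad|\tau(Y^3)|\le34\sigma^3.
\end{equation}
Associate the edge $\{i,j\}$ with $s=\gamma_i^{-1}\gamma_j\ne1$. By (G1), the edge is determined by $s$. Also by (G1), $\tau(\pi(s_1\cdots s_k))=0$ unless every vertex met by the edges of $s_1,\dots,s_k$ is met at least twice. This gives $\tau(Y)=0$. In $\tau(Y^2)$, only the terms with $s_2=s_1^{-1}$ or $s_2=s_1$ can survive. The former add up to $\sigma^2$. A term with $s_2=s_1\ne s_1^{-1}$ vanishes by (G2).

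In $\tau(Y^3)$, the three edges must form a triangle or all coincide. Let $R$ be the symmetric matrix with zero diagonal and entries $R_{ij}=|t(\gamma_i^{-1}\gamma_j)|$ for $i\neq j$. Each $s\neq 1$ comes from at most two ordered pairs, so $\|R\|_{\HS}^2\le2\sigma^2$. Allowing for the eight orientations of three edges, we find
\[ |\tau(Y^3)|\le8\tr(R^3)+8\sum_{i<j}R_{ij}^3\le12\|R\|_{\HS}^3\le34\sigma^3. \]

\emph{Step 3: $D$ is interior to $\mathcal C$.} The pairing $(t,a)=\sum_st(s)a(s)$ is real and nondegenerate on $\mathcal W$. By the separation theorem, we must show that $(t,D)>0$ whenever $t\ne0$ is nonnegative on $\mathcal C$. For real $\beta$, the sequence $(I-\beta Y)\psi_n$ is weakly null. Testing $t$ on it, we obtain
\[ 0\le\tau\bigl((I-\beta Y)(t(1)I+Y)(I-\beta Y)\bigr)\le t(1)(1+\beta^2\sigma^2)-2\beta\sigma^2+34\beta^2\sigma^3 \]
from \eqref{eq:moments}. If $\sigma=0$, this shows that $t(1)>0$. If $\sigma>0$, the choice $\beta=1/(34\sigma)$ gives $\sigma\le35t(1)$. In either case, $t(1)>0$ and $\sigma\le35t(1)$. The defect bound says that $\sum_{s\ne1}|\omega_\varphi(s)|^2\le\eta^2$. Hence
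\[ (t,D)=t(1)-\frac{1-\theta}{\theta}\sum_{s\ne1}t(s)\omega_\varphi(s)\ge t(1)-\frac{\sigma\eta}{\theta}\ge\Bigl(1-\frac{35}{50}\Bigr)t(1)>0. \qedhere \]
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:onb}.}
Call a tuple in $O$ \emph{good} if, for every $k\ge0$, almost every extension of it by $k$ points of $O$ is generic. The empty tuple is good, and good tuples are generic. By Fubini's theorem, almost every extension of a good tuple is good.

Suppose that $\Gamma$ is good, $\varphi$ is a unit vector, and $\pi(\Gamma)\varphi$ is orthonormal. Let $f\ne0$, and let $0<\eta<\min\{1/50,\|f\|\}$. Lemma \ref{lem:step} gives $\Gamma'\supseteq\Gamma$ and a unit vector $\varphi'$ such that $T'=T_{\Gamma',\varphi'}$ satisfies
\[ \|\varphi'-\varphi\|<\eta,\qquad\dft T'<\eta,\qquad\dist(f,\ran T')<\eta. \]
These inequalities persist when the new points are moved slightly, so we may assume that $\Gamma'$ is good. They imply that $\|T'^*f\|^2\ge(1-\eta)(\|f\|^2-\eta^2)$.

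Apply Lemma \ref{lem:exact}, with $M$ spanned by $\varphi'$ and the vectors $\pi(\gamma)^{-1}f$ for $\gamma\in\Gamma'$. We obtain $\varphi''=\sqrt{1-\theta}\,\varphi'+\sqrt\theta\,\psi$ such that $\pi(\Gamma')\varphi''$ is orthonormal. By the choice of $M$,
\[ \|\varphi''-\varphi'\|^2\le2\theta,\qquad \dist(f,\ran T_{\Gamma',\varphi''})^2=\|f\|^2-(1-\theta)\|T'^*f\|^2. \]
Since $\theta=50\eta$, both $\|\varphi''-\varphi\|$ and this distance tend to zero with $\eta$. Begin with the empty tuple and any unit vector, and carry out this step for $f_1,f_2,\dots$ in turn, respecting \eqref{eq:fast}. Lemma \ref{lem:limit}(ii), with zero defect, completes the proof. \hfill\qed

\begin{rem}\label{rem:open}
The proof works for every $C_0$ representation that satisfies the conclusion of Lemma \ref{lem:state}. A null set $\mathcal N$ is always available, by taking $\psi_n=\pi(x_n)\psi$. The difficulty is the condition on squares, which gave $\tau(Y^2)=\sigma^2$. When $\pi(s)^2$ is nearly scalar on the vectors $\psi_n$, the two real equations in $\langle\pi(s)\varphi,\varphi\rangle=0$ become nearly dependent. We expect that Theorem \ref{thm:onb} holds without (a) or (b), but we have not proved it.
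\end{rem}

\section{The Zak transform for an arbitrary closed subgroup}\label{sec:Zak}

From now on, $H$ is any closed subgroup of a second countable locally compact group $G$, and $\lambda$ is its left regular representation. By \cite[Section 3]{I1}, there are a Borel section and a measure for $H\backslash G$ that identify $G$ with $H\times H\backslash G$ as a measure space. This gives a unitary
\[ L^2(G)\cong L^2(H;\K)=L^2(H)\otimes\K,\qquad \K=L^2(H\backslash G), \]
under which $L_\xi$ becomes $\lambda(\xi)\otimes I$. We make this identification without further comment.

In place of the Fourier transform, we use the central decomposition of $\lambda$ \cite[8.4.1, 18.7.6]{D}. It provides a standard $\sigma$-finite measure space $(X,\mu)$, a measurable field of factor representations $(\lambda_\alpha,\mathcal E_\alpha)$ of $H$, and a unitary
\[ \mathcal F\colon L^2(H)\to\int_X^\oplus\mathcal E_\alpha\,d\mu(\alpha),\qquad h\mapsto\hat h. \]
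This unitary carries $\lambda$ to $\int^\oplus\lambda_\alpha\,d\mu$, and it carries the center of $\lambda(H)''$ onto the algebra $L^\infty(X)$ of diagonal operators. The \emph{Zak transform} is
\[ Z=\mathcal F\otimes I\colon L^2(G)\to\int_X^\oplus\mathcal E_\alpha\otimes\K\,d\mu(\alpha). \]
It intertwines $L_\xi$ with the field $\pi_\alpha(\xi)=\lambda_\alpha(\xi)\otimes I$.

We also need a substitute for the quantity $|\langle v,w\rangle|^2$ that appears in the abelian frame conditions. Fix a countable set $\mathcal D\subset C_c(H)$ such that every $h\in C_c(H)$ is a uniform limit of members of $\mathcal D$ with supports in a common compact set. Fix a representative of $\hat h$ for each $h\in\mathcal D$, and put $\pi_\alpha(h)=\int_Hh(\xi)\pi_\alpha(\xi)\,d\xi$. For $v,w\in\mathcal E_\alpha\otimes\K$, define
\[ q_\alpha(v,w)=\sup_{h\in\mathcal D}\frac{|\langle v,\pi_\alpha(h)w\rangle|^2}{\|\hat h(\alpha)\|^2}, \]
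with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. This is measurable in $\alpha$ along measurable vector fields. As a function of $v$, its square root is a lower semicontinuous seminorm with values in $[0,\infty]$.

\begin{lemma}\label{lem:energy}
For all $f,g\in L^2(G)$,
\[ \int_H|\langle g,L_\xi f\rangle|^2\,d\xi=\int_Xq_\alpha\bigl((Zg)(\alpha),(Zf)(\alpha)\bigr)\,d\mu(\alpha), \]
as an equality in $[0,\infty]$.
\end{lemma}

\begin{proof}
Let $F(\xi)=\langle g,L_\xi f\rangle$, and denote the right side by $\rho$. For $h\in\mathcal D$, write $L(h)=\int_H h(\xi)L_\xi\,d\xi$. Then
\[ \int_HF\bar h=\langle g,L(h)f\rangle=\int_X\langle(Zg)(\alpha),\pi_\alpha(h)(Zf)(\alpha)\rangle\,d\mu(\alpha). \]
If $\rho<\infty$, the Cauchy--Schwarz inequality bounds this by $\rho^{1/2}\|h\|_2$ in modulus. As $F$ is continuous, the same bound holds for all $h\in C_c(H)$. Thus $\|F\|_2^2\le\rho$.

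Conversely, suppose that $F\in L^2(H)$. The identity
\[ \langle(a\otimes I)g,L(h)f\rangle=\langle aF,h\rangle \]
holds for $a=\lambda(y)$, since $\langle L_yg,L_\xi f\rangle=F(y^{-1}\xi)$. Both sides are $\sigma$-weakly continuous in $a$, so it holds for all $a\in\lambda(H)''$, and in particular for all diagonal operators. For a.e.\ $\alpha$, it follows that
\[ \langle(Zg)(\alpha),\pi_\alpha(h)(Zf)(\alpha)\rangle=\langle\hat F(\alpha),\hat h(\alpha)\rangle\qquad\text{for all }h\in\mathcal D. \]
The integrand defining $\rho$ is therefore at most $\|\hat F(\alpha)\|^2$, and $\rho\le\|F\|_2^2$.
\end{proof}

\begin{example}\label{ex:fibers}
(i) If $H$ is abelian, we can take $X=\hat H$, $\mathcal E_\alpha=\C$, and $\lambda_\alpha=\bar\alpha$. Then $Z$ is the Zak transform of \cite{I1}, and $q_\alpha(v,w)=|\langle v,w\rangle|^2$.

(ii) If $H$ is unimodular and of type I, we can take $X=\hat H$ with Plancherel measure. Here $\mathcal E_\alpha$ consists of the Hilbert--Schmidt operators on the representation space $\H_\alpha$, and $\hat h(\alpha)=\alpha(h)$. Vectors in $\mathcal E_\alpha\otimes\K$ are Hilbert--Schmidt operators with values in $\H_\alpha$, and $q_\alpha(v,w)=\|vw^*\|_{\HS}^2$ for a.e.\ $\alpha$.
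\end{example}

\section{The structure of $H$-TI spaces}\label{sec:HTI}

For $\A\subset L^2(G)$, let $E^H(\A)$ be the family of all $L_\xi f$ with $\xi\in H$ and $f\in\A$, and let $S^H(\A)$ be its closed linear span. We say that $\A$ \emph{generates} $S^H(\A)$.

\subsection{Range functions and continuous frames}

A \emph{range function} is a measurable field $J$ of closed subspaces $J(\alpha)\subset\mathcal E_\alpha\otimes\K$ such that $J(\alpha)$ is invariant under $\pi_\alpha$. We put
\[ V_J=\{f\in L^2(G):(Zf)(\alpha)\in J(\alpha)\text{ for a.e.\ }\alpha\}. \]
When $H$ is abelian, invariance is automatic. By Example \ref{ex:fibers}(i), the next two theorems then reduce to the Zak transform statements in \cite[Theorems 5.1 and 5.4]{I1}.

\begin{theorem}\label{thm:class}
The map $J\mapsto V_J$ is a bijection from range functions, modulo equality a.e., onto the $H$-TI spaces in $L^2(G)$. If $\A_0$ is a countable dense subset of $\A\subset L^2(G)$, then the range function of $S^H(\A)$ is
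\begin{equation}\label{eq:J}
J(\alpha)=\overline{\spn}\{\pi_\alpha(\xi)(Zf)(\alpha):\xi\in H,\ f\in\A_0\}.
\end{equation}
\end{theorem}

\begin{proof}
The space $V_J$ is $H$-TI, and its projection is the direct integral of the projections onto $J(\alpha)$. Hence $V_J\subset V_{J'}$ if and only if $J(\alpha)\subset J'(\alpha)$ a.e. Conversely, the projection onto an $H$-TI space commutes with $\lambda(H)''\otimes I$, which contains the diagonal operators. It is therefore a direct integral of projections $P_\alpha$. Off a null set, $P_\alpha$ commutes with $\pi_\alpha(\xi)$ for $\xi$ in a countable dense subset of $H$, and hence for all $\xi$. So the space is $V_J$ with $J(\alpha)=\ran P_\alpha$.

In \eqref{eq:J}, we may restrict $\xi$ to a countable dense set, so this formula defines a range function. It is the smallest one with $\A_0\subset V_J$. Thus $V_J=S^H(\A_0)=S^H(\A)$.
\end{proof}

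Let $(\mathcal M,\nu)$ be a $\sigma$-finite measure space, and let $\A=(f_t)_{t\in\mathcal M}$ be a weakly measurable family in $L^2(G)$. We choose representatives for which $(t,\alpha)\mapsto(Zf_t)(\alpha)$ is measurable. They can be obtained by expanding $f_t$ in a fixed orthonormal basis, truncating at the first index where the error is below $2^{-k}$, and taking the pointwise limit of the transforms as $k\to\infty$.

\begin{theorem}\label{thm:frame}
Let $J$ be the range function of $S^H(\A)$. For $0<A\le B<\infty$, the following are equivalent:
\begin{enumerate}[(i)]
\item $E^H(\A)$ is a continuous frame for $S^H(\A)$ with bounds $A,B$; that is, for all $g\in S^H(\A)$,
\[ A\|g\|^2\le\int_{\mathcal M}\int_H|\langle g,L_\xi f_t\rangle|^2\,d\xi\,d\nu(t)\le B\|g\|^2. \]
\item For a.e.\ $\alpha\in X$ and all $v\in J(\alpha)$,
\[ A\|v\|^2\le\int_{\mathcal M}q_\alpha\bigl(v,(Zf_t)(\alpha)\bigr)\,d\nu(t)\le B\|v\|^2. \]
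\end{enumerate}
\end{theorem}

\begin{proof}
Call the integral in (ii) $Q_\alpha(v)$. By Lemma \ref{lem:energy} and Tonelli's theorem, the double integral in (i) equals $\int_XQ_\alpha((Zg)(\alpha))\,d\mu(\alpha)$. Thus (ii) implies (i).

Assume (i), and let $(g_k)$ be dense in $V_J$. Then the vectors $(Zg_k)(\alpha)$ are dense in $J(\alpha)$ for a.e.\ $\alpha$. Apply (i) to $Z^{-1}(\one_YZg_k)$ for all measurable $Y\subset X$. We find that, for a.e.\ $\alpha$, the inequalities in (ii) hold for every $v=(Zg_k)(\alpha)$. By Fatou's lemma, $Q_\alpha$ is lower semicontinuous, so the upper bound extends to all of $J(\alpha)$. The seminorm $Q_\alpha^{1/2}$ is then continuous on $J(\alpha)$, and the lower bound extends as well.
\end{proof}

\subsection{Existence of continuous frames}

Let $T\ge0$ be a bounded operator on $L^2(H;\K)$ that commutes with left translations. The measure $E\mapsto\tr(\one_ET\one_E)$ on $H$ has density $\sum_k\|(T^{1/2}g_k)(\xi)\|^2$, where $(g_k)$ is any orthonormal basis. This measure is left invariant, so its density is a.e.\ equal to a constant $\Phi(T)\in[0,\infty]$:
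\[ \tr(\one_ET\one_E)=\Phi(T)|E|. \]
The function $\Phi$ is additive, monotone, faithful, and weakly lower semicontinuous. The \emph{dimension} of an invariant subspace $V$ is $\dim_HV=\Phi(P_V)$, where $P_V$ is the projection onto $V$. When $H$ is unimodular, $\Phi$ is the canonical trace on the commutant of the translations (cf.\ \cite[13.10]{D}), and $\dim_H$ is the von Neumann dimension. In that case it is preserved by isometries that commute with translations.

\begin{theorem}\label{thm:cont}
Let $V$ be a nonzero $H$-TI space, and let $n\ge1$.
\begin{enumerate}[(i)]
\item If $H$ is not unimodular, there is $f\in V$ such that $E^H(\{f\})$ is a continuous Parseval frame for $V$.
\item If $H$ is unimodular, then $V$ has a continuous frame $E^H(\{f_1,\dots,f_n\})$ if and only if $V$ is generated by $n$ functions and $\dim_HV<\infty$. The frame can then be taken to be Parseval.
\end{enumerate}
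\end{theorem}

For $H=G$ with type I regular representation, (i) is the main theorem of F\"uhr \cite{F1}. Part (ii) is a routine extension of results in \cite{F2}, included because we need it below. Both parts rest on a familiar reproducing kernel argument.

\begin{lemma}\label{lem:rkhs}
If $V\subset L^2(H;\C^n)$ is a closed left invariant subspace with $\dim_HV<\infty$, then the translates of $n$ elements of $V$ form a continuous Parseval frame for $V$.
\end{lemma}

\begin{proof}
An orthonormal basis $(g_k)$ of $V$ satisfies $\sum_k\|g_k(\xi)\|^2=\dim_HV$ a.e. Hence $\|g\|_\infty^2\le\|g\|_2^2\dim_HV$ for $g\in V$. Convolving on the left with an approximate identity shows that each $g\in V$ is a uniform limit of continuous functions. Thus $g$ is continuous, and there are $f_1,\dots,f_n\in V$ with $g(1)=(\langle g,f_j\rangle)_{j=1}^n$ for all $g\in V$. Then $g(\xi)=(\langle g,L_\xi f_j\rangle)_{j=1}^n$. Take norms and integrate over $\xi$.
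\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:cont}.}
(ii) Suppose that there is such a frame, with lower bound $A$. Then $f_1,\dots,f_n$ generate $V$. Let $0<|E|<\infty$. Apply the lower bound to $P_Vg_k$, where $(g_k)$ is an orthonormal basis of $L^2(E;\K)$, and sum over $k$. Using unimodularity, we get
\[ A|E|\dim_HV\le\sum_j\int_H\|\one_EL_\xi f_j\|^2\,d\xi=|E|\sum_j\|f_j\|^2<\infty. \]

Conversely, suppose that $f_1,\dots,f_n$ generate $V$ and that $\dim_HV<\infty$. Consider the operator from $V$ to $L^2(H;\C^n)$ that sends $g$ to $\xi\mapsto(\langle g,L_\xi f_j\rangle)_j$, on its natural domain. It is closed and injective, and it commutes with translations. Its domain contains $P_V(h\otimes k)$ for $h\in C_c(H)$ and $k\in\K$, since inversion preserves $L^2(H)$ and $C_c*L^2\subset L^2$. So it is densely defined. Its polar decomposition gives an isometry $V\to L^2(H;\C^n)$ that commutes with translations. The image has finite dimension, and Lemma \ref{lem:rkhs} applies.

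(i) We use the comparison theory of projections \cite[Chapter 6]{KR} in the algebra $\mathcal R=\lambda(H)'$ acting on $L^2(H)$. The unitaries $(R_yg)(\xi)=\Delta(y)^{1/2}g(\xi y)$ belong to $\mathcal R$. Since $R_y^*\one_ER_y=\one_{Ey}$,
\begin{equation}\label{eq:scale}
\Phi(R_yTR_y^*)=\Delta(y)\Phi(T).
\end{equation}
Let $h_k\in C_c(H)$ be a nonnegative approximate identity of integral one, and put $A_k=\int h_k(y)R_y\,dy$. The contractions $A_kA_k^*$ converge strongly to $I$. For compact $E$, the operator $\one_EA_k$ is Hilbert--Schmidt, so $\Phi(A_kA_k^*)<\infty$. The spectral projections $p_k=\one_{[1/2,1]}(A_kA_k^*)$ therefore satisfy $\Phi(p_k)<\infty$ and $p_k\to I$ strongly.

The algebra $\mathcal R$ has no normal tracial state. Indeed, such a state is nonzero on some $p_k$, and it is constant on the conjugates $R_yp_kR_y^*$. But these tend weakly to zero as $\Delta(y)\to0$, by \eqref{eq:scale} and the lower semicontinuity and faithfulness of $\Phi$.

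By \eqref{eq:scale}, there are unitary conjugates $p_k'$ of $p_k$ in $\mathcal R$ with $\sum_k\Phi(p_k')<\infty$. Put $a_m=\sum_{k\le m}p_k'$. Since $x\mapsto x/(1+x)$ is operator monotone, the operators $a_m(I+a_m)^{-1}$ increase to some $b\in\mathcal R$ with $\frac12p_k'\le b\le I$ for every $k$. Moreover, $\Phi(b)\le\sum_k\Phi(p_k')<\infty$. Let $p=\one_{[1/4,1]}(b)$, so that $\Phi(p)<\infty$. A unit vector $v$ in both $\ran p_k'$ and $\ker p$ would satisfy $\frac12\le\langle bv,v\rangle\le\frac14$. Hence $p_k'\wedge(I-p)=0$, and $p_k\precsim p$ for every $k$. In particular, $p$ has central carrier $I$.

We claim that $p$ is properly infinite. Otherwise $p\mathcal Rp$ has a normal tracial state, which extends to a normal trace $\tau$ on $\mathcal R$ with $\tau(p)=1$. Then $\tau(I)\le\liminf_k\tau(p_k)\le1$, so $\tau$ is a normal tracial state on $\mathcal R$. We have just excluded this.

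Two properly infinite, countably decomposable projections with the same central carrier are equivalent \cite[Corollary 6.3.5]{KR}. Apply this in $\mathcal R\mathbin{\bar\otimes}B(\K)$ to the identity and to $p\otimes e$, where $e$ is a projection of rank one. We find that $L^2(G)$ is unitarily equivalent to $pL^2(H)$ as a representation of $H$. By Lemma \ref{lem:rkhs}, the translates of some $f$ form a continuous Parseval frame for $L^2(G)$. The translates of $P_Vf$ do the same for $V$. \hfill\qed

\subsection{Frames and bases of translates}

If $H$ is not discrete, the full system $E^H(\A)$ of a nonzero family is never a basis, so we select a countable part of it. A \emph{system of translates of $n$ functions} in $V$ is a family $(L_\gamma f_j)_{1\le j\le n,\,\gamma\in\Gamma_j}$, where $f_j\in V$ and each $\Gamma_j\subset H$ is countable.

\begin{theorem}\label{thm:main}
Let $H$ be a closed subgroup of a second countable locally compact group $G$, and let $V\subset L^2(G)$ be a nonzero $H$-TI space.
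\begin{enumerate}[(i)]
\item If $H$ is IN, then $V$ has a frame of translates of $n$ functions if and only if $V$ is generated by $n$ functions and $\dim_HV<\infty$.
\item If $H$ is not IN, then $V$ has a Parseval frame of translates of one function. For every $0<\eta<1$, it also has a Riesz basis of translates of one function with bounds $1-\eta,1+\eta$.
\item If $H$ is not IN, and if either $V=L^2(G)$ or $H$ is compact-by-Lie, then $V$ has an orthonormal basis of translates of one function.
\end{enumerate}
\end{theorem}

The proof of (i) follows F\"uhr and Oussa \cite{FO}, who treated $V=L^2(H)$. It uses the theorem of Freeman and Speegle \cite[Theorem 1.3]{FS}: a bounded continuous frame, indexed by a $\sigma$-finite measure space with measurable points, can be sampled along a sequence of points (possibly with repetitions) to give a frame.

\begin{proof}
Translation by $H$ on $L^2(G)$ is a multiple of $\lambda$, so its restriction to $V$ is $C_0$. Parts (ii) and (iii) follow from Theorems \ref{thm:orbit} and \ref{thm:onb}.

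For (i), let $U$ be a compact invariant identity neighborhood. Its existence forces $H$ to be unimodular. Suppose that $V$ has $n$ generators and finite dimension. Theorem \ref{thm:cont}(ii) gives a bounded continuous frame for $V$, which we sample. Discard any zero vectors. The upper frame bound then limits the number of times a vector can be repeated, so we may delete repetitions and still have a frame.

Conversely, let $(L_\gamma f_j)$ be a frame for $V$ with bounds $A,B$. The $f_j$ generate $V$, and we may assume that they are nonzero. Choose an identity neighborhood $U_1$ on which $|\langle L_uf_j,f_j\rangle|\ge\|f_j\|^2/2$ for all $j$. Applying the upper frame bound to $L_yf_j$ gives $\#(\Gamma_j\cap yU_1)\le4B/\|f_j\|^2$ for all $y\in H$. By compactness, there is $m<\infty$ with $\#(\Gamma_j\cap yU)\le m$ for all $j$ and $y$. As in the proof of Theorem \ref{thm:cont}(ii), the lower frame bound gives
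\[ A|U|\dim_HV\le\sum_j\sum_{\gamma\in\Gamma_j}\|\one_UL_\gamma f_j\|^2=\sum_j\int_H\#(\Gamma_j\cap U\xi^{-1})\,\|f_j(\xi)\|_\K^2\,d\xi. \]
Since $U\xi^{-1}=\xi^{-1}U$, the right side is at most $m\sum_j\|f_j\|^2<\infty$.
\end{proof}

The counting estimate in this proof did not use the IN hypothesis. It shows that the sets of translations in (ii) and (iii) are closed and discrete.

\begin{cor}\label{cor:FT}
For a nondiscrete closed subgroup $H\subset G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is not IN.
\item $L^2(G)$ has a frame of $H$-translates of finitely many functions.
\item $L^2(G)$ has an orthonormal basis of $H$-translates of one function.
\item Every nonzero $H$-TI space has a Riesz basis of $H$-translates of one function.
\end{enumerate}
In particular, $L^2(G)$ has a frame of $G$-translates of one function if and only if $G$ is discrete or is not IN, and in that case it has an orthonormal basis of this form.
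\end{cor}

\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (iii) and (iv), and each of these implies (ii). As $H$ is not discrete, $L^2(E;\K)$ is infinite-dimensional whenever $|E|>0$, so $\dim_HL^2(G)=\infty$. Hence (ii) implies (i), by Theorem \ref{thm:main}(i). When $G$ is discrete, the translates of $\delta_1$ form an orthonormal basis.
\end{proof}

\section{Irreducible representations of Lie groups}\label{sec:irred}

Theorem \ref{thm:onb} does not require $\pi$ to embed in a space $L^2(G)$. We close by applying it to the Lie groups considered in \cite{O2}. We need three known results.

First, a connected IN group has relatively compact commutator subgroup (Iwasawa \cite{Iw}). Second, a representation of a connected noncompact simple Lie group with finite center is $C_0$ if it has no nonzero fixed vector (Howe and Moore \cite{HM}). Third, let $\pi$ be an irreducible representation of an exponential solvable Lie group $G$, with projective kernel $K=\{g:\pi(g)\in\T I\}$. Then $G/K$ is exponential, and the moduli of the matrix coefficients of $\pi$ belong to $C_0(G/K)$ (Bekka and Ludwig \cite{BL}; see \cite[Section 2]{O2} for this formulation).

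\begin{theorem}\label{thm:irred}
Let $G$ be an exponential solvable Lie group, or a connected semisimple Lie group with finite center. Every infinite-dimensional irreducible representation $\pi$ of $G$ has an orthonormal basis of the form $\pi(\Gamma)\varphi$ with $\Gamma\subset G$.
\end{theorem}

\begin{proof}
Let $G$ be semisimple. The vectors fixed by a simple factor form a $G$-invariant subspace, which is either zero or the whole space. If every noncompact simple factor acted trivially, $\pi$ would factor through a compact group and be finite-dimensional. So some noncompact simple factor $H$ has no nonzero fixed vector. The restriction of $\pi$ to $H$ is $C_0$, and $H$ is not IN. Apply Theorem \ref{thm:onb}.

Let $G$ be exponential. If $G/K$ is abelian, the conclusion is part of \cite[Theorem 1.1]{O2}. Otherwise $G/K$ is not IN, because an exponential group has no nontrivial compact subgroup. Write $\pi(k)=\chi(k)I$ for $k\in K$, and form the Lie group
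\[ H=(G\times\T)\big/\bigl\{(k,\overline{\chi(k)}):k\in K\bigr\}. \]
It is an extension of $G/K$ by the compact group $\T$, so it is not IN, and $(g,c)\mapsto c\,\pi(g)$ defines a $C_0$ representation of $H$. Theorem \ref{thm:onb} gives an orthonormal basis $(c_i\pi(g_i)\varphi)_i$ with $c_i\in\T$. Then $(\pi(g_i)\varphi)_i$ is also an orthonormal basis.
\end{proof}

\end{document}
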